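\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}

\title{Fractional planks and dependence uncertainty:\\ the sharp bound in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest probability that a random vector with uniform marginals and unknown dependence can assign to a convex set which meets all facets of the cube $[0,1]^n$.
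By duality, this is the least total width of a fractional cover of the set by coordinate planks.
Aharoni, Holzman, Krivelevich and Meshulam showed in 2002 that this width is at least $1/n$, and conjectured that the correct bound is $2/n$, the value for the simplex.
We prove their conjecture for all sufficiently large $n$.
Even dimensions follow quickly from the planar case, so the work lies in odd dimensions.
There we show that a counterexample must have a projection close to a cross-polytope or a simplex, and we exclude such projections by perturbing couplings.
Finitely many odd dimensions, starting with $n=3$, are not covered.

\medskip
\noindent\textit{Keywords:} Fractional planks, dependence uncertainty, copulas, optimal transport duality, affine plank conjecture, sharp bounds.

\noindent\textit{AMS Classification:} 52C17, 60E15, 49Q22.
\end{abstract}

\section{Introduction}

A long-standing problem in convex geometry is the affine plank conjecture of Bang \cite{Bang}.
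It predicts that if a convex body is covered by planks, and the width of each plank is divided by the width of the body in the same direction, then these relative widths add up to at least one.
Ball \cite{Ball} proved this for symmetric bodies, while for general bodies in $\R^d$ Bakaev and Yehudayoff \cite{BY} obtained the lower bound $2/(1+\sqrt d)$.

Let us call a convex set $K\subset[0,1]^n$ \emph{inscribed} if it meets all $2n$ facets of the cube.
If the planks have $n$ directions, then the corresponding linear functionals, suitably normalized, map the body onto an inscribed set.
The conjecture thus asks whether $\sum_i|S_i|\ge1$ whenever the sets $\{x:x_i\in S_i\}$ cover an inscribed set.

Aharoni, Holzman, Krivelevich and Meshulam \cite{AHKM} studied the linear relaxation of this question.
A \emph{fractional cover} of $K$ consists of Borel functions $f_1,\dots,f_n\colon[0,1]\to[0,\infty)$ such that
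\begin{equation}\label{eq:cover}
f_1(x_1)+\dots+f_n(x_n)\ge1\quad\text{for all }x\in K.
\end{equation}
Its \emph{width} is $\sum_i\int_0^1f_i$, and we write $\tau^*(K)$ for the infimum of these widths.
They proved that $\tau^*(K)\ge1/n$ for every inscribed set, and conjectured that
\begin{equation}\label{eq:conj}
\tau^*(K)\ge\frac2n\quad\text{for every inscribed }K\subset[0,1]^n,\ n\ge2.
\end{equation}
The constant cannot be increased, because the functions $f_i(t)=(2/n-t)^+$ cover the simplex $\Delta_n=\{x\ge0:\sum_ix_i\le1\}$ and have width $2/n$.

This problem is also one of dependence uncertainty.
Indeed, for compact $K$, the duality of Kellerer \cite{Kellerer} identifies $\tau^*(K)$ with the maximum of $\mu(K)$ over all copula measures $\mu$, \textit{i.e.} over all laws on $[0,1]^n$ with uniform marginals.
C\^ot\'e and Wang \cite{CW} call this number the upper copula capacity of $K$.
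In other words, \eqref{eq:conj} states that among inscribed sets the simplex is the hardest one to hit when only the dependence structure can be chosen.

The case $n=2$ follows from a theorem of Gardner \cite{Gardner}, which was recently proved again in \cite{CW}.
The latter article also computes the capacity of weighted simplices in every dimension.
In general, \eqref{eq:conj} would follow from Bang's conjecture, for measurable sets $S_i$, by the rounding argument of Lov\'asz \cite{Lovasz}.
Namely, if $R_1,\dots,R_n$ are uniform on $[0,2/n]$ and have sum one, then the sets $S_i=\{f_i\ge R_i\}$ yield a cover, and their expected total measure is at most $\frac n2\sum_i\int f_i$.
Since Bang's conjecture is open, another route is needed.

For even $n$ one can split the coordinates into pairs and apply the planar theorem to each pair.
For odd $n$ this gives only $2/(n+1)$, since one group must contain three coordinates, and three uniform marginals need not fit into an inscribed set.
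Moreover, equality holds in \eqref{eq:conj} for a whole family of cross-polytopes, so that no fixed loss can be afforded.
Our contributions are the following:
\begin{itemize}
\item We prove \eqref{eq:conj} for all sufficiently large $n$.
This yields a sharp bound on the upper copula capacity of inscribed sets, as well as a bound for multiple coverings by planks.

\item We show that any two points of a counterexample are close in all but boundedly many coordinates.
This reduces the conjecture in high dimensions to a local statement near the extremal bodies.

\item We prove this local statement.
A simple coupling loses an amount which is proportional to the distance from an extremal body.
We show that a larger multiple of the same distance is gained by making different pairs of coordinates weakly dependent.
\end{itemize}

The paper proceeds as follows.
Section \ref{sec:main} states the main result and its consequences, and treats even dimensions.
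Section \ref{sec:reduction} contains the reduction to the local statement.
In Section \ref{sec:perturbation} we derive an inequality for perturbed couplings, which is used in Section \ref{sec:local} to complete the proof.
An elementary estimate in total variation is deferred to Appendix \ref{sec:appendix}.

\section{Fractional covers and couplings with dominated marginals}
\label{sec:main}

In this section, we state our main result and collect the tools that we take from the literature.
We write $[n]=\{1,\dots,n\}$, and denote by $K_H$ the projection of $K$ onto the coordinates in $H\subset[n]$.
Given a fractional cover, we always assume without loss of generality that $f_i\le1$.
We extend $f_i$ by zero outside $[0,1]$ and set $F_i:=\int f_i$.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that the following holds.
If $n$ is even or $n\ge n_0$, then every inscribed set $K\subset[0,1]^n$ satisfies
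\[
\tau^*(K)\ge\frac2n=\tau^*(\Delta_n).
\]
\end{theorem}

\begin{remark}
The theorem leaves \eqref{eq:conj} open for the odd $n<n_0$, and our method does not reach $n=3$.
The number $n_0$ comes from a compactness argument and we have not computed it.
In the remaining dimensions, repeating one coordinate and applying the even case gives $\tau^*(K)\ge2/(n+1)$.
\end{remark}

\begin{corollary}
Let $n$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] For every inscribed Borel set $K\subset[0,1]^n$ there is a copula measure $\mu$ with $\mu(K)\ge2/n$.
\item[(ii)] If every point of a convex body lies in at least $r$ members of a finite family of planks with at most $n$ directions, then the total relative width of the family is at least $2r/n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), we may replace $K$ by the convex hull of $2n$ contact points, so that $K$ is compact.
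We use the relaxed transport duality of Bartl, Kupper, Lux and Papapantoleon \cite[Section 2]{BKLP}.
For probability measures $\nu_1,\dots,\nu_n$ on $\R$ and a bounded upper semicontinuous function $\varphi$ on $\R^n$, it states that
\[
\max_{\mu}\int\varphi\ud\mu
=\inf\Big\{\sum_i\int f_i\ud\nu_i:\ f_i\ge0\text{ bounded and measurable},\ \sum_if_i(x_i)\ge\varphi(x)\Big\},
\]
where $\mu$ ranges over the sub-probability measures whose $i$-th marginal is at most $\nu_i$ for all $i$.
Take $\varphi=1_K$ and let each $\nu_i$ be uniform on $[0,1]$.
Then a maximizer satisfies $\mu(K)\ge\tau^*(K)$.
It becomes a copula measure once we add a suitable multiple of the product of the residual marginals.

For (ii), map the body onto an inscribed set by the normalized functionals, repeating one if there are fewer than $n$.
Let $rf_i(t)$ be the number of planks in direction $i$ that contain the level $t$.
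Then \eqref{eq:cover} holds, and $r\sum_iF_i$ is at most the total relative width.
\end{proof}

The only geometric input in the proof of Theorem \ref{thm:main} is the planar case.

\begin{theorem}[\cite{Gardner}; see also {\cite[Theorem 2]{CW}}]\label{thm:planar}
Every compact inscribed subset of $[0,1]^2$ carries a probability measure with uniform marginals.
\end{theorem}

\begin{lemma}\label{lem:pairs}
Let $K\subset\R^n$ be convex, let $J\subset[n]$ be non-empty and of even size, and let $w>0$.
Assume that for each $j\in J$ the set $K$ contains two points whose $j$-th coordinates differ by at least $w$.
Then there is a random vector $X$ in $K$ such that $X_j$ has a density bounded by $|J|/(2w)$ for every $j\in J$.
\end{lemma}

\begin{proof}
Split $J$ into pairs.
For a pair $B$, consider the convex hull of the four given points.
Apply Theorem \ref{thm:planar} to its rescaled projection onto the two coordinates, and lift the result by a Borel selection.
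This gives a random vector $X^B$ in $K$ whose coordinates in $B$ are uniform on intervals of length at least $w$.
Take these vectors independent and set $X:=\frac2{|J|}\sum_BX^B$.
The claim follows, because adding an independent variable does not increase the supremum of a density.
\end{proof}

If $n$ is even, we take $J=[n]$ and $w=1$, and obtain $1\le\E\sum_if_i(X_i)\le\frac n2\sum_iF_i$.
Hence it remains to consider odd $n$.

\section{Reduction to a neighbourhood of the extremal bodies}
\label{sec:reduction}

The first lemma shows that it suffices to prove the conjecture for a single projection of odd dimension.

\begin{lemma}\label{lem:projection}
Let $n$ be odd, let $K\subset[0,1]^n$ be inscribed, and let $H\subset[n]$ have odd size $k$.
If $\tau^*(K_H)\ge2/k$, then $\tau^*(K)\ge2/n$.
\end{lemma}

\begin{proof}
We may assume that $k<n$.
Let $X$ be given by Lemma \ref{lem:pairs} for $J=[n]\setminus H$ and $w=1$, and set $s:=k/n$.
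For every $x\in K$ the vector $sx+(1-s)X$ lies in $K$, and its coordinates in $J$ have densities bounded by $n/2$.
Given a fractional cover of $K$, define $\bar f_i(t):=\E f_i(st+(1-s)X_i)$.
Then
\[
\sum_{i\in H}\bar f_i(x_i)\ge1-\frac n2\sum_{j\in J}F_j\quad\text{for all }x\in K,
\qquad\text{and}\qquad
\int_0^1\bar f_i\le\frac nkF_i.
\]
The assumption on $K_H$ yields $\frac nk\sum_{i\in H}F_i\ge\frac2k\big(1-\frac n2\sum_{j\in J}F_j\big)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:close}
Let $n$ be odd and let $K\subset[0,1]^n$ be inscribed with $\tau^*(K)<2/n$.
Then, for all $x,x'\in K$ and $\zeta\in(0,1]$, at most $3/\zeta$ indices $i$ satisfy $|x_i-x_i'|\ge\zeta$.
\end{lemma}

\begin{proof}
Otherwise there is a set $H$ of such indices whose size is odd and at least $2/\zeta$.
The coordinates in $H$ of a uniform point on the segment $[x,x']$ have densities bounded by $1/\zeta$.
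Hence $\tau^*(K_H)\ge\zeta\ge2/|H|$, which contradicts Lemma \ref{lem:projection}.
\end{proof}

For an inscribed set $K$, we call $q_j^+,q_j^-\in K$ \emph{contact points} if their $j$-th coordinates are $1$ and $0$ respectively.
We write $q_{ij}^\pm$ for the $i$-th coordinate of $q_j^\pm$.
The next result is the local statement announced in the introduction.

\begin{theorem}\label{thm:local}
For every $c\in[0,1]$ there is an odd $k\ge3$ with the following property.
If an inscribed set $K\subset[0,1]^k$ has contact points such that
\begin{equation}\label{eq:near}
|q_{ij}^+-c|\le k^{-5}\quad\text{and}\quad|q_{ij}^--c|\le k^{-5}\qquad\text{for all }i\ne j,
\end{equation}
then $\tau^*(K)\ge2/k$.
\end{theorem}

For $0<c<1$ the contact points in \eqref{eq:near} are close to the vertices of a cross-polytope whose diagonals meet at $(c,\dots,c)$.
For $c=0$ they are close to the vertices of $\Delta_k$.
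We prove Theorem \ref{thm:local} in the next two sections, and show first that it implies the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k(c)$ be given by Theorem \ref{thm:local}.
Choose a finite set $\mathcal C\subset[0,1]$ such that the open intervals with centres $c\in\mathcal C$ and radii $k(c)^{-5}/2$ cover $[0,1]$.
Set $\bar k:=\max_{c\in\mathcal C}k(c)$, $\zeta:=\bar k^{-5}/2$ and $n_0:=|\mathcal C|\,\bar k\,(12/\zeta+1)$.

Assume that $n\ge n_0$ is odd and that $\tau^*(K)<2/n$.
Fix contact points and a point $z\in K$.
Join $i\ne j$ by an edge if $|q_{ij}^+-z_i|\ge\zeta$ or $|q_{ij}^--z_i|\ge\zeta$.
By Lemma \ref{lem:close}, each $j$ is responsible for at most $6/\zeta$ edges.
Every subgraph has therefore a vertex of degree at most $12/\zeta$, so the graph has a proper colouring with $12/\zeta+1$ colours.
Consequently, there are $c\in\mathcal C$ and an independent set $H$ of size $k(c)$ such that $|z_i-c|<k(c)^{-5}/2$ for all $i\in H$.
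The projection $K_H$ then satisfies \eqref{eq:near} with $k=k(c)$.
Theorem \ref{thm:local} and Lemma \ref{lem:projection} yield $\tau^*(K)\ge2/n$, a contradiction.
\end{proof}

\section{An inequality for perturbed couplings}
\label{sec:perturbation}

The reflection $x\mapsto(1-x_i)_i$ reduces the case $c=1$ of Theorem \ref{thm:local} to $c=0$.
From now on we fix $c\in[0,1)$ and assume that the theorem fails for this value.
For each odd $k$ we then have a set $K$ satisfying \eqref{eq:near} and a fractional cover with $\sum_iF_i<2/k$.
We will reach a contradiction as $k\to\infty$, and always assume that $k$ is large.

The letter $C$ denotes constants that depend only on $c$.
We will also use a parameter $L\ge4$, which is fixed while $k\to\infty$.
The symbols $O(\cdot)$ and $o(\cdot)$ may depend on $c$ and $L$, and are uniform in everything else.

Set $\zeta:=k^{-5}$ and define, for $i\ne j$,
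\[
c_i:=\frac1{k-1}\sum_{j\ne i}q_{ij}^+,\qquad
u_{ij}:=q_{ij}^+-c_i,\qquad
d_{ij}:=q_{ij}^--q_{ij}^+,\qquad
t_{ij}:=|u_{ij}|+c_j|d_{ij}|.
\]
Then $|c_i-c|\le\zeta$, $t_{ij}\le4\zeta$ and $\sum_{j\ne i}u_{ij}=0$.
We measure the distance from an extremal body by
\[
T:=U+V,\qquad\text{where}\quad U:=\sum_{i\ne j}|u_{ij}|\quad\text{and}\quad V:=\sum_{i\ne j}c_j|d_{ij}|.
\]
The vectors $v_j^\pm:=q_j^\pm-(c_1,\dots,c_k)$ have the coordinates
\[
v_{jj}^+=1-c_j,\qquad v_{jj}^-=-c_j,\qquad v_{ij}^+=u_{ij},\qquad v_{ij}^-=u_{ij}+d_{ij}\qquad(i\ne j),
\]
and $|v_{ij}^\pm|\le2\zeta$ for $i\ne j$.
Finally, rescale the cover by setting $g_i(y):=kf_i(c_i+2y/k)$.
Then $0\le g_i\le k$, the integrals $G_i:=\int g_i=k^2F_i/2$ satisfy $\sum_iG_i<k$, and \eqref{eq:cover} implies that
\begin{equation}\label{eq:rescaled}
\sum_ig_i(y_i)\ge k\qquad\text{whenever}\quad y=\sum_jp_jv_j^{\sigma_j},\quad p_j\ge0,\quad\sum_jp_j=\frac k2,\quad\sigma_j\in\{+,-\}.
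\end{equation}

We begin by showing that all the functions $g_i$ are close to the same triangular function.
Define $\rho(y):=y/(1-c)$ for $y\ge0$ and $\rho(y):=-y/c$ for $y<0$, where the latter means $+\infty$ if $c=0$.
The set $\{\rho\le r\}$ has length $r$.
Let $\Lambda:=2(1-\rho)^+$.

\begin{lemma}\label{lem:shape}
For every $i$ we have $\|g_i-\Lambda\|_{L^1(\R)}\le Ck^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $y$ such that $\rho(y)\ge k^{-3}$ and $W:=1-2\rho(y)/k-k^{-4}>0$, and set $t:=c_i+2y/k$.
If $y>0$, then $c+\zeta<t\le1$.
For $j\ne i$, the segments from $q_j^+$ and $q_j^-$ to $q_i^+$ therefore cross the hyperplane $\{x_i=t\}$, and both do so after a fraction $2\rho(y)/k+O(\zeta)$ of their length.
The $j$-th coordinates of the two crossing points differ by at least $W$.
If $y<0$, then $c>0$ and the same holds with $q_i^-$ in place of $q_i^+$.

Apply Lemma \ref{lem:pairs} to the slice $K\cap\{x_i=t\}$ and the set $J=[k]\setminus\{i\}$, which has even size.
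This gives $f_i(t)\ge1-\frac{k-1}{2W}\sum_{j\ne i}F_j$, and hence
\[
g_i(y)\ge k-\frac{(k-1)(k-G_i)}{kW}=\frac{\alpha-2\rho(y)}W,
\qquad\text{where }\alpha:=1+G_i-\frac{G_i}k-k^{-3}.
\]
We always have $W\le1$, and $\alpha>2\rho(y)$ implies $W>0$ because $G_i<k$.
Therefore
\begin{equation}\label{eq:minorant}
g_i\ge(\alpha-2\rho)^+1_{\{\rho\ge k^{-3}\}}.
\end{equation}
Integration yields $G_i\ge(\alpha/2-k^{-3})^2$, which we rewrite as $(\sqrt{G_i}-1)^2\le G_i/k+3k^{-3}$.
It follows that $|G_i-1|+|\alpha-2|\le Ck^{-1/2}$.
The right hand side of \eqref{eq:minorant} is thus within $Ck^{-1/2}$ of $\Lambda$ in $L^1$.
It is also within $Ck^{-1/2}$ of $g_i$, as we see by comparing integrals.
\end{proof}

Next, we describe the couplings that will be inserted into \eqref{eq:rescaled}.
An \emph{arrangement} is a partition of $[k]$ into blocks, namely one ordered triple and $N:=(k-3)/2$ ordered pairs $(i,i')$.
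We call $i$ the \emph{leader} of the pair $(i,i')$.

Given an arrangement, we define the \emph{reference law} $\nu$ of the weights $p_j$ and the signs $\sigma_j$ as follows.
Each block has a parameter $p$ which is uniform on $[0,1]$.
A pair has the weights $(p,1-p)$.
The triple has the weights
\[
\Big(1-p,\ \frac{p+\varepsilon}2,\ \frac{p+1-\varepsilon}2\Big),
\]
where $\varepsilon$ is uniform on $\{0,1\}$; this classical coupling of three uniform variables with constant sum can be found in \cite{GR}.
The sign $\sigma_j$ is negative with probability $c_j$.
All parameters, all signs and $\varepsilon$ are independent.
Notice that $\sum_jp_j=k/2$.
We write
\[
Y^B:=\sum_{j\in B}p_jv_j^{\sigma_j},\qquad y:=\sum_BY^B,\qquad z_i:=p_iv_{ii}^{\sigma_i},\qquad t(B):=\sum_{i,j\in B,\ i\ne j}t_{ij}.
\]
Under $\nu$, the variable $z_i$ is uniform on $[-c_i,1-c_i]$.
In order to compare it with $Y_i^B$ and $y_i$ we use the following estimate, which is proved in Appendix \ref{sec:appendix}.
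Here $\|\cdot\|$ is the total variation norm of a measure, and $\TV(w)$ is the total variation of a function $w$ on $\R$.

\begin{lemma}\label{lem:tv}
Let $w\ge0$ vanish outside $[0,1]$.
Let $\ell$ and $\tilde\ell$ be affine functions such that $\ell$ has slope $s\ne0$ and $|\ell-\tilde\ell|\le\eta$ on $[0,1]$.
Then the images of the measure $w(p)\ud p$ under $\ell$ and $\tilde\ell$ differ by at most $4\TV(w)\eta/|s|$ in norm.
\end{lemma}

Let us condition on everything except the parameter of the block that contains $i$.
Then $z_i$ and $y_i$ are affine in this parameter and differ by at most $\sum_{j\ne i}|v_{ij}^{\sigma_j}|$.
The absolute slope of $z_i$ is at least half the probability of the observed sign $\sigma_i$.
When we average the bound of Lemma \ref{lem:tv}, this probability cancels the slope.
Since $\E_\nu|v_{ij}^{\sigma_j}|\le t_{ij}$, we arrive at
\begin{equation}\label{eq:tv}
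\|\law(y_i)-\law(z_i)\|\le C\sum_{j\ne i}t_{ij}\qquad\text{under }\nu.
\end{equation}
Using $g_i\le k$ and \eqref{eq:rescaled}, we get
\begin{equation}\label{eq:reference}
k\le\E_\nu\sum_ig_i(y_i)\le\E_\nu\sum_ig_i(z_i)+CkT,
\qquad\text{while}\quad
\E_\nu\sum_ig_i(z_i)\le\sum_iG_i<k.
\end{equation}
In particular, $T>0$.
We now perturb the law of each pair.

\begin{definition}
A \emph{shape} is a pair $(a,b)$ of continuous, piecewise polynomial functions on $[0,1]$, with supremum norms and total variations at most $10$, such that
\[
\int_0^1a=0,\qquad a(0)=b(0),\qquad a(1)=0,\qquad\text{and $b$ is constant if $c=0$.}
\]
For a pair $B=(i,i')$ with shape $(a,b)$, we set
\[
\psi_B(p,\sigma_i,\sigma_{i'}):=\big(b(p)-a(p)\big)\frac{1_{\{\sigma_i=-\}}-c_i}{1-c_i}+a(p)\frac{1_{\{\sigma_{i'}=+\}}}{1-c_{i'}}.
\]
An \emph{amplitude} for $B$ is a number $\theta_B\in[-L,L]$ such that $1+\theta_B\psi_B\ge0$ everywhere.
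The \emph{tilted law} of $B$ has the density $1+\theta_B\psi_B$ with respect to its reference law.
For the triple we set $\theta_B:=0$.
\end{definition}

Averaging $\psi_B$ over both signs gives $a(p)$, so the tilted law is a probability measure.
Averaging over $\sigma_{i'}$ with $\sigma_i=-$ gives $b(p)$, and averaging over $\sigma_i$ with $\sigma_{i'}=-$ gives $0$.
This has two consequences.
On the one hand, for $l\notin B$ the tilt changes the mean of $Y_l^B$ by $\theta_Bm_{lB}$, where
\begin{equation}\label{eq:m}
m_{lB}:=(u_{li}-u_{li'})\int_0^1p\,a(p)\ud p+c_id_{li}\int_0^1p\,b(p)\ud p.
\end{equation}
In particular, $|m_{lB}|\le C(t_{li}+t_{li'})$.
On the other hand, for $l\in B$ the variable $z_l$ has the density $1+\theta_B\phi_l$ on $[-c_l,1-c_l]$ under the tilted law, where
\[
\phi_i(y):=\begin{cases}
b(-y/c_i),&y<0,\\[2pt]
\dfrac{(a-c_ib)\big(y/(1-c_i)\big)}{1-c_i},&y\ge0,
\end{cases}
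\qquad
\phi_{i'}(y):=\begin{cases}
0,&y<0,\\[2pt]
\dfrac{a\big(1-y/(1-c_{i'})\big)}{1-c_{i'}},&y\ge0.
\end{cases}
\]
We extend $\phi_l$ continuously to $\R$ by constants, so that $1+\theta_B\phi_l\ge0$ on $\R$.
The conditions on a shape ensure that $\phi_l$ is continuous, and that $\phi_l'$ has supremum norm and total variation bounded independently of $k$.
This is where we need $b$ to be constant if $c=0$, since $c_i$ may then be arbitrarily small.

\begin{proposition}\label{prop:key}
Fix an arrangement and give each pair a shape from a finite list, which may depend on $c$ and $L$.
There are numbers $A_B$ and $s_l$, not depending on the amplitudes, such that all choices of amplitudes satisfy
\begin{equation}\label{eq:key}
0\le C\sum_B(1+|\theta_B|)\,t(B)+\sum_B\theta_BA_B+\sum_{B\ne B'}\theta_B\theta_{B'}M_{BB'}+o(T/k).
\end{equation}
The last two sums run over the pairs of the arrangement, and for $B=(i,i')$ with shape $(a,b)$ we have
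\begin{equation}\label{eq:M}
M_{BB'}=s_im_{iB'}+s_{i'}m_{i'B'},\qquad
s_i=\frac2{1-c}\int_0^1b+O(k^{-1/2}),\qquad
s_{i'}=O(k^{-1/2}).
\end{equation}
\end{proposition}

The first sum in \eqref{eq:key} is the loss caused by the interaction inside the blocks.
The number $m_{iB'}$ measures how far a tilt of $B'$ shifts the $i$-th coordinate, and $s_i$ measures how much a tilt of $B$ reacts to such a shift.

\begin{proof}
\textit{Step 1:} We correct the law of each block.
For $l\in B$, let $r_l$ and $r_l^\circ$ be the laws of $Y_l^B$ and $z_l$ under the tilted law.
The argument for \eqref{eq:tv}, restricted to the block, gives
\[
\eta_B:=\sum_{l\in B}\|r_l-r_l^\circ\|\le C(1+|\theta_B|)\,t(B)=o(1).
\]
Let $\omega_l\in[0,1]$ be the density of the measure $r_l\wedge r_l^\circ$ with respect to $r_l$.
Accept a sample of the tilted law with probability $\prod_{l\in B}\omega_l(Y_l^B)$.
The probability of acceptance is at least $1-\eta_B$, and we call the law of an accepted sample the \emph{corrected law}.
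It is at most twice the tilted law, and differs from it by at most $2\eta_B$ in norm.
Moreover, under the corrected law, $\law(Y_l^B)\le(1+2\eta_B)r_l^\circ$ for all $l\in B$.
From now on the blocks are independent and follow their corrected laws.

\textit{Step 2:} We bound the expected value of $g_l(y_l)$.
For $l\in B$, the variable $\xi_l:=y_l-Y_l^B$ is independent of $Y_l^B$.
Set
\[
I_l(\xi):=\int g_l(y+\xi)\,r_l^\circ(\mathrm dy)
\qquad\text{and}\qquad
\Phi_l(\xi):=\int_\R\phi_l(y-\xi)g_l(y)\ud y,
\]
with $\phi_l:=0$ for the triple.
The density of $r_l^\circ$ is $O(1)$ and $\Lambda\le2$, so Lemma \ref{lem:shape} yields $I_l\le3$.
Since $1+\theta_B\phi_l\ge0$ on $\R$, we also have $I_l\le G_l+\theta_B\Phi_l$.
Therefore
\[
\E g_l(y_l)\le(1+2\eta_B)\,\E I_l(\xi_l)\le G_l+6\eta_B+\theta_B\,\E\Phi_l(\xi_l).
\]
Summing over $l$, and using \eqref{eq:rescaled} and $\sum_lG_l<k$, we obtain
\begin{equation}\label{eq:step2}
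0\le18\sum_B\eta_B+\sum_B\theta_B\sum_{l\in B}\E\Phi_l(\xi_l).
\end{equation}

\textit{Step 3:} We linearize $\Phi_l$.
We have $\Phi_l'(\xi)=-\int\phi_l'(y-\xi)g_l(y)\ud y$.
This function has Lipschitz constant $O(k)$, because $g_l\le k$ and $\TV(\phi_l')=O(1)$.
Set $s_l:=\Phi_l'(0)$.
Since $|\xi_l|\le k\zeta$ and $\E|\xi_l|=O\big(\sum_{j\ne l}t_{lj}\big)$, it follows that
\[
\E\Phi_l(\xi_l)=\Phi_l(0)+s_l\,\E\xi_l+O\Big(k^2\zeta\sum_{j\ne l}t_{lj}\Big).
\]
Furthermore, \eqref{eq:m} and Step 1 give
\[
\E\xi_l=\E_\nu\xi_l+\sum_{B'\ne B}\theta_{B'}m_{lB'}+O\Big(\zeta\sum_{B'}\eta_{B'}\Big).
\]
Here $s_l=O(1)$ by Lemma \ref{lem:shape}, and $\sum_{B'}\eta_{B'}=O(T)$.
The errors thus contribute $O(k^2\zeta T)=o(T/k)$ to \eqref{eq:step2}.
This proves \eqref{eq:key} with $A_B:=\sum_{l\in B}\big(\Phi_l(0)+s_l\E_\nu\xi_l\big)$.

\textit{Step 4:} It remains to evaluate $s_l$.
Lemma \ref{lem:shape} and integration by parts give $s_l=\int\phi_l\ud\Lambda+O(k^{-1/2})$.
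The measure $\mathrm d\Lambda$ is twice the uniform law on $[-c,0]$, which is a point mass if $c=0$, minus twice the uniform law on $[0,1-c]$.
Replacing $c_l$ by $c$ changes $\phi_l$ by $O(\zeta)$ uniformly.
For the leader we then find
\[
\int\phi_i\ud\Lambda=2\int_0^1b-\frac2{1-c}\int_0^1(a-cb)+O(\zeta)=\frac2{1-c}\int_0^1b+O(\zeta).
\]
In the same way, $\int\phi_{i'}\ud\Lambda=-\frac2{1-c}\int_0^1a+O(\zeta)=O(\zeta)$.
\end{proof}

\section{The sharp bound near the extremal bodies}
\label{sec:local}

In this section, we complete the proof of Theorem \ref{thm:local} by showing that both $U$ and $V$ are negligible compared with $T=U+V$.
We will insert random amplitudes into \eqref{eq:key} and average over a uniformly random arrangement.
Two given indices lie in the same block with probability $\frac{k+3}{k(k-1)}$, so that
\begin{equation}\label{eq:loss}
\E\sum_Bt(B)\le\frac{2T}k.
\end{equation}
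The first lemma chooses signs as in the classical argument for unbalancing lights, see \textit{e.g.} \cite[Section 2.5]{AS}.

\begin{lemma}\label{lem:signs}
If $c>0$, then $U+V\le(C/L+o(1))\,T$.
If $c=0$, then $U\le(C/L+o(1))\,T+CLV$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the first $\lfloor N/2\rfloor$ pairs of an arrangement, listed in some order, and let $\mathcal Q$ consist of the others.
The pairs in $\mathcal P$ receive the shape
\[
a_0(p):=(1-p)(1-8p+10p^2),\qquad
b_0(p):=\begin{cases}1-3p/2,&c>0,\\1,&c=0.\end{cases}
\]
Notice that $\int a_0=\int p\,a_0=0$ and $\int b_0\ge1/4$, while $\int p\,b_0=0$ if $c>0$.
The pairs in $\mathcal Q$ receive a common shape $(a,b)$, which is either
\begin{equation}\label{eq:two-shapes}
\big(p(1-p)(1-2p),\,0\big)\qquad\text{or, only if }c>0,\qquad(0,\,p).
\end{equation}
Let $\theta_Q=\pm\delta$, $Q\in\mathcal Q$, be independent and symmetric, where $\delta>0$ depends only on $c$ and is so small that these are amplitudes.
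For $P\in\mathcal P$ set
\[
\theta_P:=-\frac L{\sqrt k}\operatorname{sign}\Big(\sum_{Q\in\mathcal Q}M_{PQ}\theta_Q\Big).
\]

We take expectations in \eqref{eq:key}.
The linear terms vanish by symmetry, and the terms with $B,B'\in\mathcal Q$ vanish by independence.
By the inequalities of Khintchine and Cauchy--Schwarz, the terms with $B\in\mathcal P$ and $B'\in\mathcal Q$ contribute
\[
-\frac L{\sqrt k}\sum_P\E\Big|\sum_QM_{PQ}\theta_Q\Big|\le-\frac{L\delta}{2k}\sum_{P,Q}|M_{PQ}|.
\]
The terms with $B'\in\mathcal P$ remain.
If $c>0$, they vanish by \eqref{eq:m}.
If $c=0$, then $m_{lB'}=c_jd_{lj}/2$, where $j$ is the leader of $B'$.
The terms with $B\in\mathcal P$ then contribute at most $CL^2V/k$.
For $l\in B\in\mathcal Q$ we have $|s_l|\le Ck^{-1/2}$, because $b=0$ and the shape does not depend on $L$.
Hence the terms with $B\in\mathcal Q$ contribute at most $CLV/k$.

Denote by $i(P)$ the leader of $P$.
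By \eqref{eq:M} we have $\sum_{P,Q}|M_{PQ}|\ge\frac12\sum_{P,Q}|m_{i(P)Q}|-o(T)$.
Altogether,
\[
\sum_{P,Q}|m_{i(P)Q}|\le\frac{Ck}L\sum_Bt(B)+CLV\,1_{\{c=0\}}+o(T).
\]
Now average over a uniformly random arrangement, with its pairs in random order.
Using \eqref{eq:loss} and $|\mathcal P||\mathcal Q|/(k(k-1))\to1/16$, we obtain
\begin{equation}\label{eq:averaged}
\sum_{i\ne j}\frac1{k-2}\sum_{j'\ne i,j}\Big|(u_{ij}-u_{ij'})\int_0^1p\,a+c_jd_{ij}\int_0^1p\,b\,\Big|
\le\Big(\frac CL+o(1)\Big)T+CLV\,1_{\{c=0\}}.
\end{equation}
For the first shape in \eqref{eq:two-shapes} we have $\int p\,a=-1/60$.
The average of $u_{ij'}$ over $j'\ne i,j$ equals $-u_{ij}/(k-2)$, so the left hand side of \eqref{eq:averaged} is at least $U/60$.
For the second shape it equals $V/3$.
\end{proof}

This settles the case $c>0$.
Near the simplex we still have to control $V$, and the two signs of $d_{ij}$ require different couplings.
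If $d_{ij}>0$, it is advantageous to make the rare events $\{\sigma_i=-\}$ and $\{\sigma_j=-\}$ negatively dependent.

\begin{lemma}\label{lem:positive}
If $c=0$, then $\sum_{i\ne j}c_jd_{ij}\le(C/L+o(1))\,T$.
\end{lemma}

\begin{proof}
Give every pair the shape
\[
a(p):=(1-Lp)^+-\frac{1-p}L,\qquad b:=1-\frac1L.
\]
Then $|\int p\,a|\le1/L$ and $-2/L\le\psi_B\le2$.
Hence every number in $[-1/2,L/4]$ is an amplitude.
Let $\mathcal R$ be a uniformly random set of $r:=\lceil N/L\rceil$ pairs, and define
\[
\theta_B:=\frac L4\Big(1_{\{B\in\mathcal R\}}-\frac rN\Big).
\]
These are amplitudes, because $1/L\le r/N\le2/L$.
Moreover, $\E\theta_B=0$, $\E|\theta_B|\le1$ and, for $B\ne B'$,
\[
\E\theta_B\theta_{B'}=-\frac{L^2}{16(N-1)}\cdot\frac rN\Big(1-\frac rN\Big)\le-\frac L{16k}.
\]
This expectation does not depend on $B$ and $B'$, so \eqref{eq:key} yields
\[
\sum_{B\ne B'}M_{BB'}\le\frac{Ck}L\sum_Bt(B)+o(T).
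\]
By \eqref{eq:m} and \eqref{eq:M}, the left hand side is at least $b^2\sum c_jd_{ij}-(C/L+o(1))T$, where the sum runs over distinct leaders $i$ and $j$.
In a random arrangement, two given indices are both leaders with probability $N(N-1)/(k(k-1))$, which tends to $1/4$.
The claim follows by averaging and \eqref{eq:loss}.
\end{proof}

If $d_{ij}<0$, we do the opposite and force both rare events to occur.
This magnifies the effect of $d_{ij}$ so much that the crude estimate \eqref{eq:tv} suffices.

\begin{lemma}\label{lem:negative}
Let $c=0$ and let $k$ be large.
If $c_jd_{ij}\le-T/k^3$, then $c_id_{ji}\ge2c_j|d_{ij}|$.
\end{lemma}

\begin{proof}
Assume that this fails for some $i\ne j$.
Interchanging the two indices if $c_id_{ji}<c_jd_{ij}$, we may assume that $c_i|d_{ji}|\le2c_j|d_{ij}|$.
Since $T>0$, we have $c_j>0$ and $d_{ij}<0$.
The latter implies $q_{ij}^+>0$, and thus $c_i>0$.
Set
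\[
e:=-\frac{d_{ij}}{c_i}>0\qquad\text{and}\qquad e':=\frac{d_{ji}}{c_j},\qquad\text{so that}\quad|e'|\le2e.
\]
From $T\le k^3c_ic_je$ and $c_i,c_j\le\zeta$ we get
\begin{equation}\label{eq:small}
\frac{kT}{\min\{c_i,c_j\}}\le k^4\zeta e=o(e).
\end{equation}
In addition, $e\le q_{ij}^+/c_i\le1+T/c_i$, and so $e\le2$.

Choose an arrangement which contains the pairs $(i,i')$ and $(j,j')$.
For a law $\pi$ of the weights and signs, write
\[
S(\pi):=\E_\pi\sum_lg_l(y_l)\qquad\text{and}\qquad S^\circ(\pi):=\E_\pi\sum_lg_l(z_l).
\]
By \eqref{eq:reference}, both $S(\nu)$ and $S^\circ(\nu)$ are within $CkT$ of $k$.

\textit{Step 1:} We force one negative sign.
Let $w$ be a probability density on $[0,1]$ with $\TV(w)\le C$.
Define $\nu_i(w)$ like $\nu$, except that $\sigma_i=-$ and $p_i$ has the density $w$.
Then $\nu_i(w)\le(C/c_i)\nu$.
The function $\sum_lg_l(y_l)-k$ is non-negative by \eqref{eq:rescaled}, hence
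\[
0\le S(\nu_i(w))-k\le CkT/c_i.
\]
The argument for \eqref{eq:tv} applies to $\nu_i(w)$ with an extra factor $C/c_i$.
Indeed, the slope of $z_i$ is now always $-c_i$, and $|v_{li}^-|\le t_{li}/c_i$ for $l\ne i$.
Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:one}
S^\circ(\nu_i(w))=k+o(e).
\end{equation}

Set $H_i(p):=g_i(-c_ip)$ and $h(p):=\E_\nu\, g_{i'}\big((1-p)v_{i'i'}^{\sigma_{i'}}\big)$.
Then $S^\circ(\nu_i(w))$ is the sum of $\int w\,(H_i+h)$ and a term that does not depend on $w$.
Lemma \ref{lem:shape} and $c_{i'}k=o(1)$ imply that $\int_0^1|h(p)-2p|\ud p=o(1)$.
Therefore, if $\tilde w$ is a second such density and $\|\tilde w-w\|_\infty\le Ce$, then
\begin{equation}\label{eq:slope}
\int_0^1(\tilde w-w)H_i=-\int_0^1(\tilde w-w)h+o(e)=-2\int_0^1p\,\big(\tilde w(p)-w(p)\big)\ud p+o(e).
\end{equation}
The statements \eqref{eq:one} and \eqref{eq:slope} hold with $j$ in place of $i$ as well.

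\textit{Step 2:} We force both negative signs.
Fix smooth probability densities $w$ and $w'$ on $\R$ which are supported in $[0,1/40]$ and $[1/5,2/5]$ respectively.
Define $\pi$ like $\nu$, except that $\sigma_i=\sigma_j=-$, and that $p_i$ and $p_j$ have the densities $w$ and $w'$.
Since $S^\circ$ is additive over the blocks, \eqref{eq:one} yields
\[
S^\circ(\pi)=S^\circ(\nu_i(w))+S^\circ(\nu_j(w'))-S^\circ(\nu)=k+o(e).
\]
We compare once more by means of Lemma \ref{lem:tv}.
For $l\ne i,j$ we compare $y_l$ with $z_l$, while $y_i$ and $y_j$ are compared with
\[
z_i+p_jd_{ij}=-c_i(p_i+ep_j)\qquad\text{and}\qquad z_j+p_id_{ji}=-c_j(p_j-e'p_i).
\]
The sum of the errors in total variation is at most $CT/\min\{c_i,c_j\}$.
Using $g_l\le k$ and \eqref{eq:small}, we find
\[
S(\pi)=k+\E_\pi\big[H_i(p_i+ep_j)-H_i(p_i)\big]+\E_\pi\big[H_j(p_j-e'p_i)-H_j(p_j)\big]+o(e).
\]
Since $e\le2$ and $|e'|\le4$, the variables $p_i+ep_j$ and $p_j-e'p_i$ take values in $[0,1]$.
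Their densities are mixtures of translates of $w$ and $w'$.
They have thus total variation at most $C$, and lie within $Ce$ of $w$ and $w'$ in the supremum norm.
Hence \eqref{eq:slope} applies and gives
\[
S(\pi)=k-2e\,\E_\pi p_j+2e'\,\E_\pi p_i+o(e)\le k-\frac{2e}5+\frac e{10}+o(e)<k.
\]
This contradicts \eqref{eq:rescaled}.
\end{proof}

We can now prove the local statement.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Recall that $T>0$.

\textit{Case 1:} Let $c>0$.
Lemma \ref{lem:signs} gives $T\le(C/L+o(1))T$, which is false if first $L$ and then $k$ are chosen large.

\textit{Case 2:} Let $c=0$ and write $x_{ij}:=c_jd_{ij}$.
We claim that, for all $i\ne j$,
\[
|x_{ij}|+|x_{ji}|\le3(x_{ij}+x_{ji})+8T/k^3.
\]
This is immediate if both numbers exceed $-T/k^3$, and otherwise it follows from Lemma \ref{lem:negative}.
Summing over the unordered pairs and applying Lemma \ref{lem:positive}, we get
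\[
V\le3\sum_{i\ne j}c_jd_{ij}+\frac{4T}k\le\Big(\frac CL+o(1)\Big)T.
\]
As $L$ is arbitrary, $V/T\to0$ when $k\to\infty$.
Lemma \ref{lem:signs} now shows that $\limsup_kU/T\le C/L$ for every $L$, so that $U/T\to0$ as well.
This is impossible, because $U+V=T$.
\end{proof}

\appendix

\section{Total variation under a change of the affine map}
\label{sec:appendix}

This appendix contains the estimate that was used to compare the laws of $y_i$ and $z_i$.

\begin{proof}[Proof of Lemma \ref{lem:tv}]
After an affine change of the target variable we may assume that $\ell(p)=p$ and $s=1$.
Notice that $\int w\le\sup w\le\TV(w)/2$, so the claim is trivial for $\eta>1/4$.
Let $\eta\le1/4$, and set $\chi:=\tilde\ell-\ell$ and $\ell_r:=\ell+r\chi$ for $r\in[0,1]$.
Then $|\chi|\le\eta$ on $[0,1]$ and $|\chi'|\le2\eta$, so the slope $\ell_r'$ is at least $1/2$.
For a smooth function $h$ with $|h|\le1$, integration by parts gives
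\[
\Big|\frac{\mathrm d}{\mathrm dr}\int h(\ell_r)\,w\Big|
=\frac1{\ell_r'}\Big|\int(h\circ\ell_r)'\,\chi w\Big|
\le2\TV(\chi w)
\le2\Big(\eta\TV(w)+2\eta\int w\Big)
\le4\eta\TV(w).
\]
The claim follows by integrating over $r$ and taking the supremum over $h$.
\end{proof}

\end{document}
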